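\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{DYNAMICS OF THREE VORTICES ON AN ARBITRARY SURFACE\\
Conditions of collapse. Collapse caused by negative curvature}

\begin{abstract}
We study the collapse of three point vortices on an arbitrary smooth surface,
in the presence of any number of other vortices that stay apart. We prove that
a collapse is possible if and only if the three inverse intensities sum to
zero, and we determine its asymptotics. In the known collapse of planar type
the distances decrease as $(T-t)^{1/2}$. We find a second type, which has no
counterpart on a plane or a round sphere. In it the vortices tend to a
collinear configuration that on a plane would rotate rigidly. It occurs at
every point of negative Gaussian curvature, where the distances decrease
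linearly with an explicit coefficient, and at no point of positive curvature.
At points of zero curvature every rate $(T-t)^{n/2}$, $n\ge3$, is attained for
a suitable metric. For real-analytic data there are no other collapses. For
smooth data one infinitely degenerate case remains open.
\end{abstract}

\section{Motion of vortices on a surface}

Consider $N\ge3$ point vortices $x_k$ with intensities $\Gamma_k\ne0$ on a
smooth oriented Riemannian surface $\Sigma$ with distance $d$, area form $dA$
and Gaussian curvature $K$. The symplectic form is $\sum\Gamma_k\,dA(x_k)$, so
that on a plane $\{\mathrm{Re}\,x_k,\mathrm{Im}\,x_k\}=1/\Gamma_k$. The motion
is given by $\dot F=\{F,H\}$ with
\begin{equation}
\label{H}
H=\sum_{i<j}\Gamma_i\Gamma_jG(x_i,x_j)+\frac12\sum_i\Gamma_i^2g(x_i,x_i)
+\sum_i\Gamma_i\psi(x_i).
\end{equation}
Here $\psi$ is the smooth stream function of a steady external flow, possibly
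zero. The kernel $G$ is symmetric and smooth off the diagonal, and near the
diagonal $G=-\frac1{2\pi}\ln d+g$ with $g$ smooth. This covers the Green
functions of a plane, of the hyperbolic plane, of closed surfaces and of
domains (Remark~1). For a domain, $\Sigma$ is its interior.

For the first three vortices we use the notation of Borisov and Lebedev
\cite{BL}, where $(i,j,k)$ is a permutation of $(1,2,3)$:
$$
a_k=1/\Gamma_k,\qquad M_k=d(x_i,x_j)^2,\qquad S=\sum a_k,\qquad D=\sum a_kM_k,
$$
$$
A=a_1a_2+a_2a_3+a_1a_3 .
$$
We also put $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$ and $X=M_1+M_2+M_3$. The three
vortices \emph{collapse} at a finite time $T$ if $X\to0$ as $\tau=T-t\to+0$,
while all $N$ vortices remain in a compact set and all other mutual distances
stay bounded away from zero.

For $N=3$ on a plane and a round sphere, a collapse requires $S=0$ and $D=0$
(with chords as distances on the sphere), and it is self-similar
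\cite{Gr,BL,KN,HL,DKK,GS}. These results rest on integrals of motion that a
general surface does not have. Planar collapses are known to persist in an
external field, among other vortices and in domains \cite{GP,Ya}. Drivas,
Khanikati and Khanikati \cite{DKK} showed that they persist on any surface.
These constructions do not say which other collapses exist. In \cite{BL} the
planar conditions are carried over to a sphere on the ground that curvature is
negligible at small distances. We shall see that on a general surface this
reasoning gives the right condition on the intensities but misses a type of
collapse. The conclusions are collected at the end of Section~4.

We start with the condition on the intensities. Near a collapse write
$H=H_s+W$, where
\begin{equation}
\label{split}
\begin{gathered}
H_s=-\frac{\Gamma_1\Gamma_2\Gamma_3}{4\pi}\sum a_k\ln M_k,\\
W=\frac12\sum_{i,j\le3}\Gamma_i\Gamma_jg(x_i,x_j)
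+\sum_{k\le3}\Gamma_k\Psi(x_k,y)+U(y),
\end{gathered}
\end{equation}
$y=(x_4,\dots,x_N)$, and $\Psi,U$ are smooth. Since $W$ is bounded, so is
$H_s$.

The first variation formula has the following consequence.
\begin{itemize}
\item[$(*)$] If two close points are carried by one vector field $Y$, the
derivative of the logarithm of their distance is bounded by the maximum norm of
the symmetric part of $\nabla Y$ on the geodesic joining them.
\end{itemize}
The flow of $W$ carries the three vortices by one field, the skew gradient of
$\sum_{j\le3}\Gamma_jg(\cdot,x_j)+\Psi(\cdot,y)$. Hence $\{D,W\}=O(X)$. Next,
$$
D=a_3M_3+a_1a_2\bigl(\Gamma_1d(x_1,x_3)^2+\Gamma_2d(x_2,x_3)^2\bigr).
$$
The flow of the second term carries $x_1$ and $x_2$ by the skew gradient of
$a_1a_2\,d(\cdot,x_3)^2$. The Hessian of $d(\cdot,x_3)^2$ is twice the metric
up to $O(X)$, so $(*)$ gives $\{D,\ln M_3\}=O(X)$. The same holds for $M_1$
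and $M_2$. Thus, however degenerate the triangle is,
\begin{equation}
\label{Ddot}
|\dot D|\le CX .
\end{equation}

{\it Case $S\ne0$.} The sum
$\sum a_k\ln M_k=S\ln X+\sum a_k\ln(M_k/X)$ is bounded, so
$\min M_k/X\to0$. By continuity the short side is eventually always the same
one, say $M_3$. Then $M_1/X$ and $M_2/X$ tend to $1/2$. If $a_1+a_2=0$, the
sum equals $a_3\ln M_3+o(1)$ and is unbounded. If $a_1+a_2\ne0$, then
$D=\frac12(a_1+a_2+o(1))X\neq0$, and (\ref{Ddot}) gives
$|\dot D|\le C|D|$. Then $D$ cannot tend to zero in finite time. So there is
no collapse.

{\it Case $S=0$.} Here $\Gamma^2=\sum_{k\le3}\Gamma_k^2>0$. At most one of the
ratios $M_k/X$ can be small at a time, so the boundedness of $H_s$ keeps all
three away from zero. For a smooth function $f$ on $\Sigma$, the sum
$\sum_{k\le3}\Gamma_kf(x_k)=\Gamma f(x_1)+o(1)$ has a bounded time derivative
by $(*)$. Hence $x_1,x_2,x_3$ tend to a point $p$. The other vortices have
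bounded velocities and also converge.

For $N=3$ on a closed surface every finite-time singularity is a collapse.
Indeed, at a singularity $\min M_k\to0$. If $X$ stayed away from zero along a
sequence of times, exactly one term of (\ref{H}) would be unbounded.

{\bf Remark 1.} {\it In normal coordinates $v$ centred at a point $x'$, the
Jacobi equation gives the area density as
$$
\vartheta(v)=1-|v|^2\int_0^1s(1-s)(K\vartheta)(sv)\,ds .
$$
So the Laplacian of $\ln|v|$, which off the origin equals
$v\cdot\nabla\vartheta/(|v|^2\vartheta)$, extends smoothly in $(x',v)$. For a
Green function it follows that $(\nabla_x^2+\nabla_{x'}^2)g$ is smooth. By
elliptic regularity $g$ is smooth, and it is analytic if the metric is. We take
(\ref{H}) as the definition of the model \cite{BK}. The additional degrees of
freedom of harmonic flows in positive genus \cite{GGK} are not considered.}

\section{Motion of vortices on a plane for $S=0$}

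From now on $S=0$, so that $\sum a_k^2=2|A|$. A planar triple referred to its
centre of vorticity is a vector in
$V=\{w\in\mathbb C^3:\sum\Gamma_kw_k=0\}$. The Hermitian form
$\langle u,w\rangle=\sum\Gamma_ku_k\bar w_k$ is nondegenerate on $V$ because
$\Gamma\ne0$. Its imaginary part is, up to sign, the symplectic form
$\omega_V$. Put
$$
L_k=|w_i-w_j|^2,\qquad L=L_1+L_2+L_3,\qquad m_k=L_k/L,
$$
$$
I=\langle w,w\rangle=\frac{\Gamma_1\Gamma_2\Gamma_3}{\Gamma}\sum a_kL_k,\qquad
\rho=\sum\Gamma_k^2|w_k|^2 .
$$
The function $I$ generates rotations, and $\rho$ measures the size of the
triple. The \emph{shape} $\sigma$ is the class of $w$ up to a complex factor.
The planar Hamiltonian
$H_0=-\frac{\Gamma_1\Gamma_2\Gamma_3}{4\pi}\sum a_k\ln L_k$ depends only on
$\sigma$.

The cone $I=0$ contains the equilateral triangles. Its shapes form a circle
$\mathcal C$ on the sphere of shapes. This circle contains no binary
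collision, since $a_i+a_j=-a_k\ne0$.

The Hamiltonian field of any function of shape is symplectically orthogonal to
$w$ and $iw$, hence Hermitian-orthogonal to $w$. On the cone the orthogonal
complement of $w$ is $\mathbb Cw$. Therefore \emph{any two functions of shape
commute on the cone}, and the planar motion there is
\begin{equation}
\label{cone}
\dot w=\Bigl(\frac\lambda2+i\Omega\Bigr)\frac w\rho,\qquad
\lambda=\{\rho,H_0\},
\end{equation}
where $\lambda$ and $\Omega$ depend only on $\sigma$. They do not vanish
simultaneously. Indeed, at an equilibrium
$\Gamma_1(w_2-w_3)=\Gamma_2(w_3-w_1)=\Gamma_3(w_1-w_2)$, so $I$ is a nonzero
multiple of $\sum a_k^3=3a_1a_2a_3\ne0$.

Let $\Delta$ be the oriented area of the triangle. The classical equation
$\dot L_3=\frac2\pi\Gamma_3\Delta(L_1^{-1}-L_2^{-1})$ gives on the cone
\begin{equation}
\label{lambda}
\begin{gathered}
\lambda=\frac{2\rho\Delta\Lambda}{\pi L_1L_2L_3},\\
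\Lambda=\Gamma_3(L_2-L_1)=\Gamma_1(L_3-L_2)=\Gamma_2(L_1-L_3).
\end{gathered}
\end{equation}
So $\lambda$ has four zeros on $\mathcal C$: two equilateral (Thomson) shapes
and two collinear ones. The arcs with $\lambda<0$ consist of the planar
collapses.

The flow of $\rho$ is $\dot w_k=-2i\Gamma_kw_k+\mathrm{const}$. It preserves
$I$ and acts on shapes. It has no fixed point on $\mathcal C$, because
$\langle\dot w,w\rangle=-2i\rho\ne0$. Thus $\{\rho,\cdot\}$ is a nonvanishing
vector field on $\mathcal C$, and $\lambda$ is the derivative of
$H_0|_{\mathcal C}$ along it.

The curvature will enter through the function
\begin{equation}
\label{Q}
Q=-\frac1{32\pi}\Bigl(\rho+\sum_{i<j}\Gamma_i\Gamma_j
\frac{(|w_i|^2-|w_j|^2)^2}{|w_i-w_j|^2}\Bigr)=\rho\,q(\sigma).
\end{equation}
We evaluate it at the zeros of $\lambda$.

{\it Thomson shapes.} Where $\Delta\ne0$, the ratio $\Lambda/L$ is a
coordinate on $\mathcal C$, so these zeros are simple. Let $\ell$ be the side
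of the triangle. From $\sum_j\Gamma_j|w_i-w_j|^2=\Gamma|w_i|^2+I$ we get
$|w_i|^2=\ell^2(1-\Gamma_i/\Gamma)$. With $p_3=\sum\Gamma_k^3$ this gives
$\rho=\ell^2(\Gamma^2-p_3/\Gamma)$, while the sum in (\ref{Q}) equals
$\ell^2(p_3/\Gamma-\Gamma^2)$. Hence
\begin{equation}
\label{qT}
q=0 .
\end{equation}

{\it Collinear shapes.} Take $w$ real. The sum in (\ref{Q}) becomes
$\sum_{i<j}\Gamma_i\Gamma_j(w_i+w_j)^2=-2\rho$, so
\begin{equation}
\label{qC}
q=\frac1{32\pi}.
\end{equation}
The reflection $w\mapsto\bar w$ preserves $q$, fixes these two shapes and
reverses $\mathcal C$. Hence they are critical points of $q|_{\mathcal C}$.

Put $l_1=w_3-w_2$, and define $l_2,l_3$ cyclically. The vectors
$(\Gamma_kw_k)$ and $(l_k)$ are both orthogonal in $\mathbb R^3$ to $(1,1,1)$
and to $w$. So $\Gamma_kw_k=sl_k$ with a real $s\ne0$. Since
$\Delta=\frac12\sum l_k\,\mathrm{Im}\,w_k$ to first order in $\mathrm{Im}\,w$,
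we obtain $\{\Delta,\rho\}=-sL$. Moreover,
$$
2|A|\Lambda=\sum_{\rm cyc}a_3(L_2-L_1)=\sum_{\rm cyc}a_3l_3(l_1-l_2)
=\frac1s\sum_{\rm cyc}w_3(2w_3-w_1-w_2)=\frac Ls .
$$
Substitution in (\ref{lambda}) gives
\begin{equation}
\label{lrho}
\{\lambda,\rho\}=-\frac{\rho}{L}\cdot\frac1{\pi|A|\,m_1m_2m_3}<0 .
\end{equation}

So the collinear shapes are nondegenerate minima of $H_0|_{\mathcal C}$. The
Thomson shapes are then nondegenerate maxima with the common value $0$, and the
values at the minima are negative.

\section{Motion of three close vortices on a surface}

Fix distinct limiting positions $p,x_4,\dots,x_N$. We construct canonical
coordinates in which the rapid rotation of the triple is averaged on the cone
$I=0$.

{\it Canonical coordinates.} For $c$ near $p$, identify $T_c\Sigma$ with
$\mathbb C$ by a smooth positive orthonormal frame. In normal coordinates at
$c$, the map $v\mapsto u=v\,(2\int_0^1\vartheta(sv)s\,ds)^{1/2}$ turns $dA$
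into the Euclidean area form $dA_0$. Inverting it gives a smooth family of
area-preserving maps
$$
\varphi_c(u)=\exp_c\Bigl(u+\frac{K(c)}{24}|u|^2u+O(|u|^4)\Bigr).
$$
Up to terms of order five,
$d(\exp_cv,\exp_cv')^2=|v-v'|^2-\frac K3(v\wedge v')^2$. To the same order,
with $r=|u-u'|$,
\begin{equation}
\label{dist}
d(\varphi_cu,\varphi_cu')^2=r^2+\frac K8\Bigl[(|u|^2-|u'|^2)^2
-r^2(|u|^2+|u'|^2)\Bigr]+\frac K{12}r^4 .
\end{equation}

The pull-back of $dA$ by $(c,u)\mapsto\varphi_c(u)$ differs from $dA_0$ by a
closed form that vanishes on the fibres $c=\mathrm{const}$. By the Poincar\'e
lemma it equals $dA_0+d(f_1dc^1+f_2dc^2)$. Up to sign, $f_\alpha$ is the stream
function of the field
$Y_\alpha=(D\varphi_c)^{-1}\partial\varphi_c/\partial c^\alpha$. For every $c$
the metric pulled back by $\varphi_c$ is Euclidean up to $O(|u|^2)$.
Differentiating this relation in $c^\alpha$ at $u=0$ shows that $DY_\alpha(0)$
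is skew. So the quadratic part of $f_\alpha$ in $u$ is a multiple of $|u|^2$.

Put $x_k=\varphi_c(w_k)$ with $w\in V$. Since $\Gamma\ne0$, the pair $(c,w)$
is a coordinate system near the triple collision. The linear parts of the
$f_\alpha$ cancel in the weighted sum, and
$$
\sum_{k\le3}\Gamma_k\,dA(x_k)=\omega_0+d\beta,\qquad
\omega_0=\Gamma\,dA(c)+\omega_V,
$$
$$
\beta=\sum_\alpha\bigl(\beta_\alpha(c)I+O(|w|^3)\bigr)dc^\alpha .
$$
We remove $d\beta$ by Moser's method \cite{Mo}, that is, by the flow for
$0\le s\le1$ of the field $Y$ defined by $\iota_Y(\omega_0+s\,d\beta)=-\beta$.
The $dw$ components of this equation give $Y_w=O(|w||Y_c|)$. The $dc$
components then show that $Y_c$ is $I$ times a function of $c$, up to
$O(|w|^3)$. The resulting smooth map has the form
\begin{equation}
\label{moser}
(c,w)\mapsto\bigl(c+I\,b_1(c)+O(|w|^3),\ w+I\,b_2(c)w+O(|w|^4)\bigr),
\end{equation}
with $b_2(c)$ real-linear. After this change the symplectic form is $\omega_0$
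plus the form of the remaining vortices. We write $\zeta=(c,y)$.

{\it Expansion of the Hamiltonian.} We take $w$ small, with shape in a fixed
compact set that avoids binary collisions and contains a neighbourhood of
$\mathcal C$. This set may be chosen arbitrarily large. The symbol $O_k$
denotes a smooth function whose derivatives of order $j$ in $w$, and of any
order in $\zeta$, are $O(|w|^{k-j})$. Let $\mathcal F_k$ be the space of finite
sums of smooth \emph{modes}
$$
f(\zeta,re^{i\theta}w)=r^ke^{ij\theta}f(\zeta,w),\qquad j\equiv k\pmod2 .
$$
Then $\{\mathcal F_k,\mathcal F_l\}\subset\mathcal F_{k+l-2}+\mathcal F_{k+l}$,
the two summands coming from the brackets in $w$ and in $\zeta$.

We claim that Taylor expansion of the $M_k$ and of $W$ gives
$$
H=h(\zeta)+H_0(w)+H_2+\dots+H_5+O_6,\qquad H_k\in\mathcal F_k,
$$
where $h=\frac12\Gamma^2g(c,c)+\Gamma\Psi(c,y)+U(y)$. The function $h$ is the
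Hamiltonian (\ref{H}) of the \emph{merged system}, in which the triple is
replaced by one vortex of intensity $\Gamma$. We claim also that the mean of
$H_2$ over rotations is $K(c)Q$ modulo $I\mathcal F_0$. Both claims follow from
three observations.
\begin{enumerate}
\item By (\ref{dist}), $H_s$ has no term of degree one. Its term of degree two
is $KQ$ plus a multiple of $I$, because
$\sum_{i<j}\Gamma_i\Gamma_j(|w_i|^2+|w_j|^2)=\Gamma I-\rho$ and
$\sum_{i<j}\Gamma_i\Gamma_j|w_i-w_j|^2=\Gamma I$.
\item In $W$, the linear terms and the mixed quadratic terms of $g$ vanish
because $\sum\Gamma_kw_k=0$. In degree two there remains $\sum\Gamma_kR(w_k)$
with one quadratic form $R$ depending on $\zeta$. Its mean is a multiple of $I$.
\item The map (\ref{moser}) leaves the terms of degree less than two unchanged
and alters $H_2$ by an element of $I\mathcal F_0$.
\end{enumerate}

{\it Averaging on the cone.} Let $f$ be a mode of $H_k$ with $j\ne0$. The
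factor $(k+2)\lambda/2+ij\Omega$ does not vanish on $\mathcal C$. Extend its
reciprocal to a smooth function $\eta$ of shape supported near $\mathcal C$,
and put $\chi=\eta\rho f\in\mathcal F_{k+2}$. By (\ref{cone}),
$\{\chi,H_0\}=f$ on the cone. Since $dI\ne0$ there,
$f+\{H_0,\chi\}\in I\mathcal F_{k-2}$.

Sum these generators over all modes with $j\ne0$, with conjugate choices for
conjugate modes, and apply the time-one map of the sum. This map is canonical.
It moves $w$ by $O_{k+1}$ and $\zeta$ by $O_{k+2}$. It leaves the terms of
degree less than $k$ unchanged and replaces $H_k$ by its mean modulo
$I\mathcal F_{k-2}$. We do this for $k=2,3,4,5$ in turn. Terms of odd degree
have zero mean, so we arrive at
\begin{equation}
\label{NF}
H=h(\zeta)+H_0(w)+K(c)Q(w)+IB+P+O_6 ,
\end{equation}
where $B=O_0$ and $P\in\mathcal F_4$ is invariant under rotations. In the final
coordinates $M_k=L_k(1+O(\rho))$ and $d(x_k,c)=O(\sqrt\rho)$.

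{\it Equations of motion.} The function $I$ commutes with $h,H_0,KQ$ and $P$.
Hence (\ref{NF}) gives
\begin{equation}
\label{eq1}
\begin{gathered}
\dot I=O(|I|+\rho^3),\qquad \dot\zeta=\{\zeta,h\}+O(\rho),\\
\dot h=-Q\{K,h\}+O(|I|+\rho^2),
\end{gathered}
\end{equation}
\begin{equation}
\label{eq2}
\dot\rho=\lambda+K\{\rho,Q\}+I\,O_0+O_4=\lambda(\sigma)+O(\rho).
\end{equation}
We differentiate the four terms of (\ref{eq2}) once more. The bracket
$\{\lambda,H_0\}$ has degree $-2$ and vanishes on the cone, so it is
$O(|I|/\rho^2)$. Therefore
$$
\dot\lambda=K\{\lambda,Q\}+O(\rho+|I|/\rho^2).
$$
The second term has derivative $K\{\{\rho,Q\},H_0\}+O(\rho)$. The last two have
derivatives $O(\rho+|I|/\rho)$. Thus
\begin{equation}
\label{eq3}
\ddot\rho=K(c)\,\nu(\sigma)+O(\rho+|I|/\rho^2),\qquad
\nu=\{\lambda,Q\}+\{\{\rho,Q\},H_0\}.
\end{equation}
On the cone the second term of $\nu$ equals $\lambda\{\rho,Q\}/\rho$ by
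(\ref{cone}). The first equals $q\{\lambda,\rho\}$, since $\lambda$ and $q$
commute there. So at a collinear shape of $\mathcal C$, (\ref{qC}) and
(\ref{lrho}) give
\begin{equation}
\label{nu}
\nu=-\frac\rho L\,b<0,\qquad b=\frac1{32\pi^2|A|\,m_1m_2m_3}.
\end{equation}

\section{The condition of a collapse of vortices on a surface}

Consider a collapse with limiting positions $\zeta_T=(p,x_4,\dots,x_N)$. By
Section~1 it lies in the domain of (\ref{NF}) for $t$ close to $T$. Let
$\zeta_0(t)=(c_0(t),y_0(t))$ be the motion of the merged system with
$\zeta_0(T)=\zeta_T$, and put
$$
K_0(t)=K(c_0(t)).
$$
This function depends only on $\zeta_T$ and the intensities, not on the
collapse. At some places we shall assume that
\begin{itemize}
\item[(M)] either $K(p)\ne0$, or $K_0$ is monotone on some interval $[t_0,T]$.
\end{itemize}
Condition (M) can fail only if $K_0$ vanishes at $T$ to infinite order without
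vanishing identically. In particular, it always holds for real-analytic data.
Under (M), on some interval $[t_0,T)$ either $K_0\ge0$ throughout or $K_0<0$
throughout.

We do not know in advance that $\rho$ decreases, since the triple might almost
collide and then expand again. We therefore work with
$$
\mu(t)=\sup_{t\le s<T}\rho(s).
$$
This function is positive, nonincreasing and Lipschitz, and it tends to zero.
Gronwall's inequality applied to (\ref{eq1}) backwards from $T$ gives
\begin{equation}
\label{apriori}
|I|\le C\mu^3,\qquad |\zeta-\zeta_0|\le C\mu .
\end{equation}
Call a time a \emph{record} if $\rho=\mu$, and \emph{regular} if
$\rho\ge\mu^2$. Records accumulate at $T$, and late records are regular. At a
record $\dot\rho\le0$. Almost everywhere, $\dot\mu=\dot\rho$ at records and
$\dot\mu=0$ at other times.

By conservation of energy, $H_0$ tends to $E=H-h(\zeta_T)$. At regular times
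$|I|/\rho\le C\mu\to0$. So along regular times the shape approaches the finite
set $Z=\{\sigma\in\mathcal C:H_0(\sigma)=E\}$.

{\it Case of a limiting shape with $\lambda\ne0$.} Suppose that
$\sigma(t_j)\to\sigma_*\in Z$ along regular times $t_j\to T$, with
$\lambda(\sigma_*)\ne0$. Choose a small closed disc $\mathcal U$ about
$\sigma_*$ and a time $t_0$ with two properties for $t\ge t_0$. First,
$\dot\rho$ has the sign of $\lambda(\sigma_*)$ whenever $\sigma\in\mathcal U$.
Second, $\sigma\notin\partial\mathcal U$ at regular times.

If $\lambda(\sigma_*)>0$, follow the motion forwards from $t_j$. While
$\sigma\in\mathcal U$, the size $\rho$ grows and $\mu$ does not, so the times
stay regular. Then $\sigma$ never leaves $\mathcal U$, which contradicts
$\rho\to0$.

If $\lambda(\sigma_*)<0$, follow the motion backwards from $t_j$. While
$\sigma\in\mathcal U$ we have $\rho(t)\ge\rho(t_j)\ge\mu(t_j)^2$ and
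$\mu(t)=\max(\rho(t),\mu(t_j))$. So these times are regular, and $\sigma$ stays
in $\mathcal U$ down to $t_0$. Letting $j\to\infty$, we find that all late
times are regular. Consequently
\begin{equation}
\label{typeI}
\sigma\to\sigma_*,\qquad \rho\sim|\lambda(\sigma_*)|\,\tau .
\end{equation}

In the remaining cases the shape approaches, along regular times, the set $Z_0$
of zeros of $\lambda$ in $Z$. By Section~2, $Z_0$ consists either of Thomson
shapes only or of collinear shapes only. Let $\xi$ be the distance from
$\sigma$ to $Z_0$. The critical points of $H_0|_{\mathcal C}$ are
nondegenerate, so at late regular times
\begin{equation}
\label{morse}
\xi^2\le C\bigl(\pm(H_0-E)+C|I|/\rho\bigr),\qquad |\dot\rho|\le C(\xi+\rho).
\end{equation}
The sign is plus for collinear shapes and minus for Thomson shapes. Put
$e=H-h(\zeta)-E$, so that $e\to0$. By (\ref{NF}), (\ref{eq1}) and
(\ref{apriori}), at all late times
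\begin{equation}
\label{e}
H_0-E=e-K_0Q+O(\mu^2),\qquad \dot e=\dot K_0Q+O(\mu^2).
\end{equation}

{\it Case of Thomson shapes.} By (\ref{qT}), $|Q|\le C\rho\xi$. At regular
times, (\ref{morse}) and (\ref{e}) then give
\begin{equation}
\label{xi}
\xi^2\le C(|e|+\mu^2+|I|/\rho).
\end{equation}
Hence
$$
|Q|\le C\bigl(\mu\sqrt{|e|}+\mu^2+\sqrt{\rho|I|}\bigr)\le C(|e|+\mu^2).
$$
The last bound also holds at other times, where $\rho<\mu^2$. So
$|\dot e|\le C(|e|+\mu^2)$, and Gronwall's inequality gives $|e|\le C\mu^2$.
At records, (\ref{xi}) now yields $\xi\le C\mu$, and so $|\dot\rho|\le C\mu$.
Thus $|\dot\mu|\le C\mu$ almost everywhere, and $\mu$ cannot reach zero in
finite time. This case never occurs.

{\it Case of collinear shapes.} From (\ref{e}) we get $|e|\le C\mu$, and then
$\xi^2\le C(\mu+|I|/\rho)$ at regular times. The collinear shapes are critical
for $q|_{\mathcal C}$, so by (\ref{qC})
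$$
Q=\frac\rho{32\pi}+O(\rho\xi^2+|I|)=\frac\rho{32\pi}+O(\mu^2).
$$
The final estimate also holds at times that are not regular. Integrating the
second relation of (\ref{e}), we obtain at records
$32\pi(H_0-E)=F+O(\mu^2)$, where
$$
F(t)=-K(p)\mu(t)+\int_t^T\dot K_0(s)\bigl(\mu(t)-\rho(s)\bigr)\,ds .
$$
With (\ref{morse}) this gives, almost everywhere,
\begin{equation}
\label{main}
\dot\mu^2\le C\bigl(\max(F,0)+\mu^2\bigr).
\end{equation}
Note that $0\le\mu(t)-\rho(s)\le\mu(t)$ under the integral. There are three
possibilities.

(a) \emph{(M) holds and $K_0\ge0$.} Either $K(p)>0$, or $K(p)=0$ and
$\dot K_0\le0$. In both cases $F\le0$ near $T$. Then $|\dot\mu|\le C\mu$, which
is impossible.

(b) \emph{(M) holds and $K_0<0$.} Near $T$ we have $F\le C|K_0|\mu$, and
$|K_0(s)|\le2|K_0(t)|$ for $s\ge t$. Integrating the inequality that
(\ref{main}) gives for $\sqrt\mu$, we find $\mu\le C\tau^2|K_0|$. At late times
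with $\rho\ge\mu/2$, the relations (\ref{eq3}), (\ref{nu}) and (\ref{apriori})
give
\begin{equation}
\label{convex}
\ddot\rho=K_0\nu(\sigma)+O(\mu)=|K_0|\bigl(|\nu(\sigma)|+O(\tau^2)\bigr)>0 .
\end{equation}
Follow the motion backwards from a late record, where $\dot\rho\le0$. As long
as $\rho\ge\mu/2$, (\ref{convex}) forces $\dot\rho<0$, and so $\rho=\mu$. Hence
all late times are records. Therefore $\sigma$ tends to one collinear shape
$\sigma_*$, and $\dot\rho\to0$ by (\ref{eq2}). Integrating (\ref{convex}) twice,
we obtain
\begin{equation}
\label{typeII}
\rho\sim|\nu(\sigma_*)|\,\Theta(t),\qquad
\Theta(t)=\int_t^T(s-t)|K_0(s)|\,ds .
\end{equation}

(c) \emph{(M) fails.} Then $F\le C_n\tau^n\mu$ for every $n$, and (\ref{main})
gives $\mu=O(\tau^{n+2})$ for every $n$.

{\it Existence.} We show that (\ref{typeI}) and (\ref{typeII}) are realized.
Fix $\zeta_T$ and $\sigma_*$, and take times $t_j\uparrow T$. We prescribe data
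at $t_j$ with $\zeta=\zeta_0(t_j)$ and $I=0$, and integrate backwards to a time
$t_0$ independent of $j$.

Let first $\lambda(\sigma_*)<0$. Take $\sigma(t_j)=\sigma_*$ and
$\rho(t_j)=|\lambda(\sigma_*)|(T-t_j)$. As long as $\sigma$ is near $\sigma_*$,
(\ref{eq2}) keeps $\rho$ comparable to $\tau$. Then (\ref{eq1}) gives
$I=O(\tau^3)$ and $\zeta-\zeta_0=O(\tau)$, and conservation of energy gives
$H_0-H_0(\sigma_*)=O(\tau)$. The functions $H_0$ and $I/\rho$ are local
coordinates near $\sigma_*$, so $\mathrm{dist}(\sigma,\sigma_*)=O(\tau)$. These
bounds therefore persist on $[t_0,t_j]$ if $T-t_0$ is small.

Now let $\sigma_*$ be collinear, assume (M) and $K_0<0$, and put
$\nu_*=|\nu(\sigma_*)|$. Take $\rho(t_j)=\nu_*\Theta(t_j)$. Choose
$\sigma(t_j)\in\mathcal C$, tending to $\sigma_*$, so that
$\dot\rho(t_j)=\nu_*\dot\Theta(t_j)$. This is possible by (\ref{eq2}), because
$\lambda$ changes sign at $\sigma_*$. Suppose that on $[t,t_j]$
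\begin{equation}
\label{boot}
\mathrm{dist}(\sigma,\sigma_*)\le\delta,\qquad
\tfrac12\le\rho/(\nu_*\Theta)\le2 .
\end{equation}
Since $\Theta$ decreases, (\ref{eq1}) gives $I=O(\Theta^3)$ and
$\zeta-\zeta_0=O(\Theta)$. Since $\Theta\le\tau^2|K_0|=\tau^2\ddot\Theta$,
(\ref{eq3}) gives
$$
\ddot\rho=\nu_*\ddot\Theta\,\bigl(1+O(\delta+\tau^2)\bigr).
$$
Integration from $t_j$ yields the same relation between $\dot\rho$ and
$\dot\Theta$, and between $\rho$ and $\Theta$. Then $\lambda(\sigma)=O(\tau)$ by
(\ref{eq2}). Also $I/\rho=O(\tau^4)$, and the zero of $\lambda|_{\mathcal C}$ is
simple, so $\mathrm{dist}(\sigma,\sigma_*)=O(\tau)$. If $\delta$ and then
$T-t_0$ are small, the inequalities (\ref{boot}) are thus strict, and they
persist on $[t_0,t_j]$.

In both constructions the solutions remain, on each closed subinterval of
$[t_0,T)$, in a compact set without collisions. A subsequence converges to a
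solution on $[t_0,T)$ with the same bounds. This solution is a collapse with
limiting positions $\zeta_T$ and limiting shape $\sigma_*$.

Returning to the geodesic distances by $M_k=L_k(1+O(\rho))$, we have proved the
following.

\medskip
\noindent{\bf Theorem.} {\it For the system (\ref{H}) on any smooth surface:
\begin{enumerate}
\item Three vortices can collapse if and only if $S=0$. In every collapse all
the vortices have limiting positions. For $N=3$ on a closed surface, all
solutions exist for all time if and only if $S\ne0$.

\item If $S=0$ and {\rm(M)} holds, every collapse is of one of two types.
\begin{itemize}
\item[\rm I.] The shape tends to that of a planar collapse, and
$M_k\sim C_k(T-t)$ with the constants $C_k>0$ of that planar collapse.
\item[\rm II.] The shape tends to one of the two collinear shapes with
$\sum a_km_k=0$, and
\begin{equation}
\label{rate}
M_k\sim\frac{m_k}{32\pi^2|A|\,m_1m_2m_3}\int_t^T(s-t)|K_0(s)|\,ds .
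\end{equation}
\end{itemize}

\item For $S=0$, type {\rm I} occurs for all limiting positions and every shape
of planar collapse. Under {\rm(M)}, type {\rm II} occurs if and only if $K_0<0$
on some interval $(t_0,T)$, and then it occurs with both collinear shapes. In
particular, it never occurs where $K(p)>0$. It always occurs where $K(p)<0$,
and there
\begin{equation}
\label{linear}
d(x_i,x_j)\sim\frac1{8\pi}\sqrt{\frac{|K(p)|}{|A|\,m_im_j}}\;(T-t).
\end{equation}

\item If {\rm(M)} fails, any collapse not of type {\rm I} has $M_k=O((T-t)^n)$
for every $n$.
\end{enumerate}}

We do not decide whether the collapses of item 4 exist. This case does not
arise for real-analytic data.

\section{Collapse of vortices on particular surfaces}

Throughout this section $S=0$.

{\it Case $K>0$ or $K\equiv0$.} Condition (M) holds and only type I is
possible. This covers a plane, any planar domain, a flat torus and any sphere
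of positive curvature. The number of other vortices and the steady external
flow are arbitrary. In particular, the triple collapses among four vortices on
a sphere found numerically by Sakajo \cite{Sa}, which are not self-similar,
must approach a planar self-similar collapse.

{\it Case $K(p)<0$.} Both types occur. For the intensities $(2,2,-1)$ we have
$|A|=3/4$, and the collinear shapes have
$(m_1,m_2,m_3)=\frac16(2\pm\sqrt3,\,2\mp\sqrt3,\,2)$. Then (\ref{linear}) reads
$$
d(x_1,x_2)\sim\frac{\sqrt{3|K(p)|}}{2\pi}\,(T-t).
$$
By the Gauss--Bonnet theorem, type II exists on every closed surface of genus
at least two and on every nonflat torus. On a real-analytic closed surface,
with its Green function and $\psi=0$, all collapses are of type I if and only
if $K\ge0$ everywhere.

{\it Case $K(p)=0$.} If $K_0\sim-\kappa\tau^n$ with $\kappa>0$, then by
(\ref{rate}) the distances are of order $\tau^{1+n/2}$. Every $n$ occurs,
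already for $N=3$ and $\psi=0$.

To see this, take the unit disc with a metric $e^{2\phi}|dz|^2$, $z=u+iv$, and
the Dirichlet Green function. Then
$h=\frac{\Gamma^2}{4\pi}\bigl(\phi+\ln(1-|z|^2)\bigr)$. Near $z=0$ choose
$$
\phi=v+v^2f(u)-\ln(1-|z|^2).
$$
The merged vortex moves along $v=0$ with $\dot u=\Gamma(1-u^2)^2/(4\pi)$,
whatever the function $f$ is. On this line $K=-4-2(1-u^2)^2f(u)$. So $K_0$ can
be any prescribed smooth function near $T$. The choice $K_0=-\tau^n$ gives the
rates above. The choice $K_0=-e^{-1/\tau}$ gives a collapse in which the
distances are smaller than every power of $\tau$.

{\bf Remark 2.} {\it In a collapse of type II the planar rate of contraction
$\lambda$ vanishes in the limit. The curvature then acts on the size of the
triple as a force, according to (\ref{eq3}). The limiting shape has
$\Omega\ne0$ and all $w_k\ne0$, so each vortex has speed of order
$X^{-1/2}\ge\mathrm{const}/\tau$. Each vortex therefore travels an infinite
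length before the collision, whereas in type I the length is finite.}

{\bf Remark 3.} {\it Reversing time and the signs of all intensities and of
$\psi$ turns collapses into bursts of one vortex into three. So at a point of
negative curvature a vortex can also split into three whose mutual distances
grow linearly in time.}

\medskip
The work closest to ours is \cite{DKK}. There the existence of collapses of
type I on general surfaces is proved, following \cite{GP}; see \cite{Ya} for
the half-plane. That part of item 3 is therefore not new and is included for
completeness. The paper \cite{DKK} also shows that the hyperbolic plane has no
exactly self-similar collapse. For planar domains the upper bound
$M_k=O(T-t)$ is proved in \cite{DG}, for any number of vortices without
neutral clusters. The planar self-similar motions of Section~2 go back to
Gr\"obli \cite{Gr}, and a recent treatment of the planar reduction is
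\cite{GS}. Moser's method and averaging by Hamiltonian flows are standard. To
our knowledge, the necessity of $S=0$ on an arbitrary surface, the collapse of
type II with its rate (\ref{rate}), and the exclusion of all other collapses
under (M) are new.

\end{document}
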